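\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Quasisymmetric Drawings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{quasisymmetric embedding} of a metric space is a drawing that may change distances greatly, but distorts the ratio of two distances from a common point only in a controlled way. A tree drawn in the plane in this way should have no short cuts and no overcrowded spots. The metric trees that satisfy the intrinsic versions of these two conditions are called \emph{quasiconformal trees}. Bonk and Meyer asked in 2020 whether all of them embed quasisymmetrically in the plane, and whether the image can be made quasiconvex, with a John domain as its complement.

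We answer both questions affirmatively. Previously, a planar embedding was known under an additional separation condition on the branch points. We first shrink the paths of a heavy-path decomposition by a fixed factor per level. We then give an explicit bi-Lipschitz drawing of the shrunken tree.
\end{abstract}

\section{Introduction}

A \emph{metric tree} is a compact, connected, locally connected metric space $(T,d)$ with at least two points, in which any two points $p,q$ are joined by a unique arc $[p,q]$. It has \emph{bounded turning} if $\mathrm{diam}\,[p,q]\le c\,d(p,q)$ for some constant $c$. It is \emph{$M$-doubling} if every ball can be covered by $M$ balls of half the radius. A \emph{quasiconformal tree} is a doubling metric tree with bounded turning.

An embedding $f$ of $T$ into the plane $\C$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that, for all distinct $p,q,z\in T$,
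$$\frac{|f(p)-f(q)|}{|f(p)-f(z)|}\le \eta\left(\frac{d(p,q)}{d(p,z)}\right).$$
Quasisymmetric maps into other metric spaces are defined in the same way.

For arcs, the existence of such drawings is classical. Tukia and V\"ais\"al\"a~\cite{TV} proved that a metric arc is quasisymmetrically equivalent to a segment if and only if it is doubling and has bounded turning. Trees are the next case. They arise in the plane as Julia sets and in conformal welding, where the trees whose complement is a John domain are called \emph{Gehring trees}~\cite{LR}. Every Gehring tree is a quasiconformal tree.

Abstract quasiconformal trees are well understood in several respects. Kinneberg~\cite{Kin} showed that they have conformal dimension $1$. Bonk and Meyer~\cite{BM20} showed that each of them is quasisymmetrically equivalent to a geodesic tree. Gupta, Krauthgamer, and Lee~\cite{GKL} gave bi-Lipschitz embeddings of doubling tree metrics into Euclidean space, and David, Eriksson-Bique, and Vellis~\cite{DEV} did the same for all quasiconformal trees. In both results the dimension of the target grows with the doubling constant, as it must. Assouad's theorem~\cite{Ass} gives quasisymmetric embeddings, again in a dimension that depends on the tree. Bonk and Meyer~\cite{BM20} asked whether two dimensions always suffice:

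\begin{enumerate}[(i)]
\item \emph{Does every quasiconformal tree embed quasisymmetrically in the plane?}
\item \emph{If so, can the image be chosen quasiconvex, with a John domain as its complement?}
\end{enumerate}

Bonk and Meyer~\cite{BM22} later identified the trivalent, uniformly branching trees with one planar model, the continuum self-similar tree. The best result on (i) that we know of is due to Chrontsios-Garitsis, Ioannidis, and Vellis~\cite{CIV}, who embed every quasiconformal tree with \emph{uniform branch separation}. Roughly, this condition forbids two long branches from starting very close to each other. It fails for simple trees: take a unit segment and, for each $k\ge1$, attach two segments of length $2^{-k}$ at the points $2^{-k}$ and $2^{-k}+4^{-k}$. Since the condition is invariant under quasisymmetric maps, the general case cannot be reduced to it by changing the metric.

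We answer both questions positively, for all quasiconformal trees (Theorem~\ref{th:main} in Section~\ref{se:main}). The Hausdorff dimension of the image can be taken arbitrarily close to $1$. It follows that, up to quasisymmetric equivalence, quasiconformal trees and Gehring trees are the same objects.

Our starting point is the method by which Angelini et al.~\cite{ply} draw trees with low ply-number. They split a tree into heavy paths~\cite{ST} and draw each level of the decomposition smaller than the previous one by a fixed factor. This gives the subtrees hanging from a path enough room, at a price that is constant per level. In Section~\ref{se:thin} we show that, in a doubling tree, this price amounts to a quasisymmetric change of the metric, however small the factor is. The number of paths competing for room at any one place and scale is then bounded independently of the factor. Counting monotone paths by means of the doubling property goes back to~\cite{GKL}, and giving less weight to side branches also underlies the dimension bounds of~\cite{BM20,Kin}.

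Shrinking cannot separate branches that start close together. We deal with these in Section~\ref{se:drawing}. Each path turns away from its parent by an angle that counts the paths squeezed between the two. Babilon et al.~\cite{BMMV} similarly use the left-to-right order of the subtrees to spread out a finite tree. The new ingredient is a count that changes very slowly from one scale to the next. Section~\ref{se:prelim} fixes the notation, and Section~\ref{se:conclusions} lists some remaining questions.

\section{Preliminaries}\label{se:prelim}

A metric tree is \emph{geodesic} if $d(p,q)$ always equals the length of $[p,q]$. A set $X\subset\C$ is \emph{$c$-quasiconvex} if any two points $x,y\in X$ are joined in $X$ by a curve of length at most $c|x-y|$. A domain $\Omega$ in the Riemann sphere is a \emph{John domain} if there are $z_0\in\Omega$ and $c>0$ with the following property, in the spherical metric. Every $z\in\Omega$ is joined to $z_0$ by an arc in $\Omega$, each point $w$ of which has distance from $\partial\Omega$ at least $c$ times the diameter of the subarc from $z$ to $w$.

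An embedding $f\colon(X,d)\to(Y,d')$ is \emph{weakly $H$-quasisymmetric} if $d(p,q)\le d(p,z)$ implies $d'(f(p),f(q))\le H\,d'(f(p),f(z))$. We use three published results.

\begin{fact}[{\cite{BM20}}]\label{fa:geodesic}
Every quasiconformal tree is quasisymmetrically equivalent to a geodesic tree.
\end{fact}

\begin{fact}[{\cite{TV}; \cite[Chapter~10]{Hei}}]\label{fa:qs}
Compositions and inverses of quasisymmetric maps are quasisymmetric, and such maps preserve the doubling and bounded turning properties. A weakly $H$-quasisymmetric embedding of a path-connected $M$-doubling space into the plane is quasisymmetric, with $\eta$ depending only on $H$ and $M$.
\end{fact}

\begin{fact}[{\cite{NV}}]\label{fa:john}
The complement in the Riemann sphere of a tree $X\subset\C$ is a John domain if and only if $X$ has bounded turning in the Euclidean metric.
\end{fact}

Let $T$ be a geodesic tree. We root it at a point $o$ for which $T\setminus\{o\}$ is connected, for instance at one of two points realizing the diameter. We write $x\preceq y$ if $x\in[o,y]$. The \emph{meet} of $p$ and $q$ is the last common point of $[o,p]$ and $[o,q]$.

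A \emph{heavy-path decomposition} of $T$ is obtained as follows; here ``heavy'' refers to length. The first heavy path joins $o$ to a point farthest from $o$. Removing it leaves at most countably many components, each attached to it at one point. For a component attached at $b$, choose a point $y$ of the component farthest from $b$, and let $K=[b,y]\setminus\{b\}$ be a new heavy path. We call $b_K=b$ its \emph{base} and $\ell_K=d(b,y)$ its \emph{length}, and we denote the component by $T_K$. We then continue in the same way with the components of $T_K\setminus K$. By construction,
\begin{equation}\label{eq:heavy}
d(b_K,x)\le \ell_K\qquad\text{for all }x\in T_K.
\end{equation}

A \emph{branch} is a heavy path other than the first one. The \emph{parent} of a branch $K$ is the heavy path containing $b_K$. Branches with the same parent are its \emph{children}, and are \emph{siblings} of each other.

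The \emph{depth} $g(x)$ of a point $x$ is the number of branches $K$ with $x\in T_K$. It is nondecreasing with respect to $\preceq$, and it has a constant value $g_K$ on each heavy path $K$. For $x\preceq y$, the arc $[x,y]$ \emph{enters} the branch $K$ if $y\in T_K$ and $x\notin T_K$. In that case $b_K\in[x,y]$. If $g(x)$ is finite, the arc enters $g(y)-g(x)$ branches.

\begin{lemma}\label{le:count}
For every $r>0$, only finitely many branches have length at least $r$. If $T$ is $M$-doubling, then for every $x\in T$ at most $M^3$ of them have their base within distance $2r$ of $x$.
\end{lemma}

\begin{proof}
On each branch $K$ with $\ell_K\ge r$, mark the point at distance $r$ from $b_K$. Two distinct such branches can be named $K$ and $L$ so that $L$ is disjoint from $T_K$. The arc between their marked points passes through $b_K$, so it has length at least $r$. The first claim now follows from compactness.

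For the second claim, the relevant marked points lie within distance $3r$ of $x$. They are therefore covered by $M^3$ balls of radius $3r/8$, and each ball contains at most one of them.\qed
\end{proof}

If $x\preceq y$ and $x\ne y$, then every branch $K$ with $x\in T_K$ has $\ell_K\ge d(x,y)$. Hence $x$ has finite depth and lies on a heavy path. In particular, this holds for all interior points of an arc and for the meet of two distinct points.

\section{Thinning a Doubling Tree}\label{se:thin}

In this section we change the metric of a doubling tree so that very few of its branches are visible at any one place and scale. The precise property is the following.

\begin{definition}
Let $n\ge1$ and $0<\lambda<1$. A geodesic tree with a heavy-path decomposition is \emph{$(n,\lambda)$-thin} if, for every point $x$ and every $r>0$, at most $n$ branches $L$ satisfy
$$x\preceq b_L,\qquad d(x,b_L)\le r,\qquad \ell_L\ge\lambda r.$$
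\end{definition}

An $(n,\lambda)$-thin tree is also $(n,\lambda')$-thin for $\lambda\le\lambda'<1$. Every doubling geodesic tree is thin for some $n$ that depends on $\lambda$. We need to make $\lambda$ small while keeping $n$ fixed.

Throughout the section, $T$ is an $M$-doubling geodesic tree with a fixed heavy-path decomposition, and $N=M^3$. For $0<\lambda<1$ we shrink each heavy path $K$ by the factor $\lambda^{g_K}$. That is, we set
$$d_\lambda(p,q)=\int_{[p,q]}\lambda^{g(x)}\,dx,$$
where the integral is with respect to arc length in $d$.

\begin{theorem}\label{th:thin}
The space $(T,d_\lambda)$ is an $(N^2,\lambda)$-thin geodesic tree, and the identity from $(T,d)$ to $(T,d_\lambda)$ is a weakly $4\lambda^{-2N}$-quasisymmetric homeomorphism.
\end{theorem}

We begin by estimating the new distances.

\begin{lemma}\label{le:estimate}
If $p\neq q$ have meet $m$, then
$$\tfrac14\,\lambda^{g(m)+N}d(p,q)\le d_\lambda(p,q)\le\lambda^{g(m)}d(p,q).$$
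\end{lemma}

\begin{proof}
The upper bound holds because $g\ge g(m)$ on $[p,q]$. For the lower bound, assume that $t=d(m,p)\ge d(p,q)/2$. A branch entered by the first half of $[m,p]$ has its base within distance $t/2$ of $m$, and it has length at least $t/2$ by~\eqref{eq:heavy}. By Lemma~\ref{le:count} there are at most $N$ such branches. So $g\le g(m)+N$ on that half, which contributes at least $\lambda^{g(m)+N}t/2$ to the integral.\qed
\end{proof}

\begin{lemma}\label{le:weak}
If $d(p,q)\le d(p,z)$, then $d_\lambda(p,q)\le4\lambda^{-2N}d_\lambda(p,z)$.
\end{lemma}

\begin{proof}
We may assume $q\ne p$. Let $m$ be the meet of $p$ and $q$, and let $m'$ be the meet of $p$ and $z$. Both lie on $[o,p]$. We claim that $g(m')\le g(m)+N$.

This is clear if $m'\preceq m$. Otherwise, consider a branch $K$ entered by $[m,m']$. Its base is within distance $d(p,q)\le d(p,z)$ of $p$. Since $p,z\in T_K$, we have $\ell_K\ge d(p,z)/2$ by~\eqref{eq:heavy}. The claim follows from Lemma~\ref{le:count}.

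Applying Lemma~\ref{le:estimate} twice gives
$$d_\lambda(p,q)\le\lambda^{g(m)}d(p,q)\le\lambda^{g(m')-N}d(p,z)\le4\lambda^{-2N}d_\lambda(p,z),$$
as required.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:thin}]
The metric $d_\lambda$ is additive along arcs. Since $d_\lambda\le d$ and $(T,d)$ is compact, the identity is a homeomorphism. Thus $(T,d_\lambda)$ is a geodesic tree, and Lemma~\ref{le:weak} gives the weak quasisymmetry.

The density $\lambda^g$ is at most $\lambda^{g_K}$ on $T_K$, with equality on $K$. Hence our decomposition is also a heavy-path decomposition of $(T,d_\lambda)$, in which $K$ has length $\lambda^{g_K}\ell_K$.

It remains to prove thinness. Fix $x$ and $r$, and let $L$ be a branch with
$$x\preceq b_L,\qquad d_\lambda(x,b_L)\le r,\qquad \lambda^{g_L}\ell_L\ge\lambda r.$$
Put $j=g_L$ and $r_j=r\lambda^{1-j}$. The depth is at most $j-1$ on $[x,b_L]$, so
$$d(x,b_L)\le r_j\qquad\text{and}\qquad \ell_L\ge r_j.$$
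By Lemma~\ref{le:count}, at most $N$ branches $L$ occur for each value of $j$.

Next, $L$ and the branches entered by $[x,b_L]$ are $j-g(x)$ branches in total. Each has its base within distance $r_j$ of $x$, and length at least $\ell_L\ge r_j$. By Lemma~\ref{le:count} again, $1\le j-g(x)\le N$. So at most $N$ values of $j$ occur, and at most $N^2$ branches $L$.\qed
\end{proof}

The same change of metric lowers the dimension.

\begin{lemma}\label{le:dim}
Let $\sigma>1$. If $\lambda$ is small enough in terms of $M$ and $\sigma$, then $(T,d_\lambda)$ has Hausdorff dimension at most $\sigma$.
\end{lemma}

\begin{proof}
Let $J$ be a heavy path of length $\ell$ with respect to $d$. Its children have length at most $\ell$. For $i\ge0$, cut $J$ into $2^{i+1}$ equal pieces. By Lemma~\ref{le:count}, at most $2^{i+1}N$ children have length in $(2^{-i-1}\ell,2^{-i}\ell]$. Hence the $\sigma$-th powers of the lengths of the children sum to at most $A\ell^\sigma$, where $A=2N/(1-2^{1-\sigma})$.

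By induction, the $\sigma$-th powers of the $d_\lambda$-diameters of the sets $T_K$ with $g_K=j$ sum to $O((A\lambda^\sigma)^j)$. For every $j\geq 1$, these sets cover all points of infinite depth. If $A\lambda^\sigma<1$, those points therefore have $\sigma$-dimensional measure zero. All other points lie on countably many arcs of finite length.\qed
\end{proof}

\section{Bi-Lipschitz Drawings of Thin Trees}\label{se:drawing}

In this section we show that a sufficiently thin tree can be drawn in the plane with bounded distortion of all distances. Subsection~\ref{sse:construction} describes the drawing, and Subsection~\ref{sse:analysis} analyzes it. Given $n\ge1$, we set
$$\eps=\frac1{8n^2},\qquad \delta=\frac{\eps}{240\,n},\qquad \Lambda=6n^2\ln\frac2\delta,\qquad \lambda_0(n)=e^{-2\Lambda}.$$
Note that $\lambda_0(n)\le\delta\le1/2$.

\begin{theorem}\label{th:draw}
Let $(T,d)$ be an $(n,\lambda)$-thin tree with $\lambda\le\lambda_0(n)$. There is a map $f\colon T\to\C$ such that, for all $p,q\in T$,
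$$\frac{d(p,q)}{272\,n^2}\le|f(p)-f(q)|\le d(p,q).$$
\end{theorem}

We may assume that $\lambda=\lambda_0(n)$. In this section, $d$ and $\ell_K$ denote distances and lengths in the thin tree.

\subsection{The Construction}\label{sse:construction}

Every branch will leave its parent to the left. Order the children of each heavy path by the distance of their bases from the root, breaking ties by a fixed enumeration. A later sibling of $K$ then has to fit between $K$ and their common parent. Accordingly, let $\F(K)$ be the set of all branches contained in $T_{K'}$ for some later sibling $K'$ of $K$. Every $L\in\F(K)$ satisfies $b_K\preceq b_L$.

At distance $s$ from its base, $K$ should make room for those members of $\F(K)$ that are long and close compared with $s$. We count them with the cutoff function
$$\varphi(u)=\min\Big\{1,\ \max\Big\{0,\ 1+\frac{\ln u}{\Lambda}\Big\}\Big\},\qquad \varphi(\infty)=1.$$
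It is nondecreasing, vanishes for $u\le\sqrt\lambda$, equals $1$ for $u\ge1$, and satisfies
\begin{equation}\label{eq:phi}
|\varphi(u)-\varphi(u')|\le|\ln(u/u')|/\Lambda .
\end{equation}
For $s>0$ and $L\in\F(K)$, define the weight of $L$ and the \emph{turning angle} of $K$ by
$$w_K(L,s)=\varphi\Big(\frac{\ell_L}{s}\Big)\,\varphi\Big(\frac{s}{d(b_K,b_L)}\Big),\qquad
\theta_K(s)=\eps\Big(1+\sum_{L\in\F(K)}w_K(L,s)\Big),$$
where $s/0$ is read as $\infty$.

\begin{lemma}\label{le:angle}
For every branch $K$ and all $s,s'>0$, at most $n$ of the weights $w_K(L,s)$ are nonzero. Moreover,
$$\eps\le\theta_K(s)\le2\eps n\qquad\text{and}\qquad|\theta_K(s)-\theta_K(s')|\le\frac{4\eps n}{\Lambda}\,\Big|\ln\frac{s}{s'}\Big|.$$
\end{lemma}

\begin{proof}
Put $r=s/\sqrt\lambda$. If $w_K(L,s)\ne0$, then $d(b_K,b_L)<r$ and $\ell_L>\sqrt\lambda\,s=\lambda r$. By thinness at $b_K$, there are at most $n$ such branches $L$. This gives the bounds on $\theta_K(s)$.

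At most $2n$ weights are nonzero at $s$ or at $s'$. By~\eqref{eq:phi}, each of them changes by at most $2|\ln(s/s')|/\Lambda$ between $s$ and $s'$.\qed
\end{proof}

The \emph{direction} of the drawing at a point $x$ of finite depth is the sum of the turning angles of all branches $K$ with $x\in T_K$. The drawing itself is obtained by integration with respect to arc length:
$$\theta(x)=\sum_{K:\,x\in T_K}\theta_K\big(d(b_K,x)\big),\qquad f(p)=\int_{[o,p]}e^{i\theta(x)}\,dx .$$
The function $\theta$ is continuous on each heavy path, so $f$ is well defined. Clearly $|f(p)-f(q)|\le d(p,q)$. The direction $\theta$ may be unbounded, and the drawing may spiral. We will see that it is nevertheless nearly constant along most of any two arcs that we need to compare.

\subsection{Separating Two Points}\label{sse:analysis}

Fix distinct points $p,q$ with meet $m$, and let
$$t_p=d(m,p),\qquad t_q=d(m,q),\qquad t=\max\{t_p,t_q\},\qquad u=\min\{t_p,t_q\}.$$
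For $z\in\{p,q\}$ and $0<s<t_z$, let $z(s)$ be the point of $[m,z]$ at distance $s$ from $m$. We split its direction as
$$\theta(z(s))=\alpha(s)+\beta_z(s).$$
Here $\beta_z(s)$ is the contribution of the branches entered by $[m,z(s)]$. The remaining part is the same for $p$ and $q$, namely
$$\alpha(s)=\sum_{K:\,m\in T_K}\theta_K(a_K+s),\qquad\text{where } a_K=d(b_K,m).$$
This formula defines $\alpha(s)$ for all $s>0$.

We first discard a small set of values of $s$. Let $\K_z$ be the set of branches $L$ entered by $[m,z]$ with $d(m,b_L)\le t_z-\delta t$. By~\eqref{eq:heavy}, each of them has length at least $\delta t\ge\lambda t$. Thinness at $m$ thus gives $|\K_z|\le n$. Call $s\in[0,t]$ \emph{bad} if it lies in one of the following intervals, and \emph{good} otherwise:
\begin{itemize}
\item the interval $[0,\delta t]$;
\item the interval $[t_z-\delta t,\,t_z]$, for $z\in\{p,q\}$;
\item the interval $[d(m,b_L),\,d(m,b_L)+\delta t]$, for $L\in\K_p\cup\K_q$.
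\end{itemize}
The set $B$ of bad values has measure
\begin{equation}\label{eq:bad}
|B|\le(2n+3)\,\delta t\le5n\delta t .
\end{equation}
If $s<t_z$ is good, then every branch $L$ entered by $[m,z(s)]$ belongs to $\K_z$. There are therefore at most $n$ such branches, and each of them satisfies
\begin{equation}\label{eq:good}
\ell_L\ge\delta t\qquad\text{and}\qquad\delta t\le d(b_L,z(s))\le s .
\end{equation}

\begin{lemma}\label{le:narrow}
If $s<t_z$ is good, then $|\theta(z(s))-\alpha(t)|\le1/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:angle}, we have $0\le\beta_z(s)\le2\eps n^2=1/4$. It suffices to show that $|\alpha(s)-\alpha(t)|\le1/4$. By the same lemma,
$$|\alpha(s)-\alpha(t)|\le\frac{4\eps n}{\Lambda}\sum_{K:\,m\in T_K}\ln\frac{a_K+t}{a_K+s}.$$
Group the branches in this sum into classes. Class $0$ consists of those with $a_K\le t$. For $j\ge1$, class $j$ consists of those with $2^{j-1}t<a_K\le2^jt$.

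Each of these branches has $p,q\in T_K$, so $\ell_K\ge a_K+t$. In class $j$ this is at least $2^jt/2\ge\lambda 2^jt$. All the bases lie on $[o,m]$. Applying thinness with $r=2^jt$ at the base in class $j$ that is nearest to the root, we see that the class has at most $n$ members.

Since $s\ge\delta t$, a member of class $0$ contributes at most $\ln(1/\delta)$ to the sum. A member of class $j\ge1$ contributes at most $t/a_K\le2^{1-j}$. Hence
$$|\alpha(s)-\alpha(t)|\le\frac{4\eps n^2}{\Lambda}\Big(\ln\frac1\delta+2\Big)\le\frac{3\ln(2/\delta)}{2\Lambda}\le\frac14,$$
which proves the lemma.\qed
\end{proof}

Suppose that $u>0$, and let $J$ be the heavy path containing $m$. The arcs $[m,p]$ and $[m,q]$ have only $m$ in common, so at most one of them starts along $J$. After exchanging $p$ and $q$ if necessary, we may assume the following. The arc $[m,p]$ enters a child $K$ of $J$ with $b_K=m$, and the first branch entered by $[m,q]$, if there is one, is a later sibling of $K$. The next lemma shows that the two arcs then diverge at a definite angle.

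\begin{lemma}\label{le:gap}
If $s<u$ is good, then $\theta(p(s))-\theta(q(s))\ge\eps/2$.
\end{lemma}

\begin{proof}
All turning angles are positive, so $\beta_p(s)\ge\theta_K(s)$. Let $K_1,\dots,K_k$ be the branches entered by $[m,q(s)]$, in this order, where $0\le k\le n$. Put $s_i=d(b_{K_i},q(s))$. Then
$$\beta_q(s)=\sum_{i=1}^k\theta_{K_i}(s_i),$$
and $\delta s\le s_i\le s$ by~\eqref{eq:good}. We must show that $\theta_K(s)\ge\beta_q(s)+\eps/2$.

The branch $K_1$ is a later sibling of $K$, and $K_{i+1}$ is a child of $K_i$. The members of $\F(K_i)$ lie outside $T_{K_i}$ and, if $i>1$, inside $T_{K_{i-1}}\setminus K_{i-1}$. It follows that
$$\{K_1,\dots,K_k\},\quad\F(K_1),\quad\dots,\quad\F(K_k)$$
are pairwise disjoint subsets of $\F(K)$. We bound from below the weights that $K$ gives to their members. Put $\gamma=\ln(2/\delta)/\Lambda=1/(6n^2)$.

First consider $K_i$. We have $d(b_K,b_{K_i})\le s$, and $\ell_{K_i}\ge\delta s$ by~\eqref{eq:good}. Hence~\eqref{eq:phi} gives
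\begin{equation}\label{eq:own}
w_K(K_i,s)\ge1-\gamma .
\end{equation}

Now let $L\in\F(K_i)$. Since $s/s_i\le1/\delta$, we have $\varphi(\ell_L/s)\ge\varphi(\ell_L/s_i)-\gamma$. For the second factor of the weight, let $D=d(b_K,b_L)$ and $D_i=d(b_{K_i},b_L)$, so that $D\le s+D_i$. If $D_i\le s$, then $s/D\ge1/2$, and hence $\varphi(s/D)\ge1-\gamma$. If $D_i>s$, then $s/D\ge s_i/(2D_i)$. In both cases $\varphi(s/D)\ge\varphi(s_i/D_i)-\gamma$. As all factors lie in $[0,1]$, we obtain
\begin{equation}\label{eq:other}
w_K(L,s)\ge w_{K_i}(L,s_i)-2\gamma .
\end{equation}

For each $i$, we use~\eqref{eq:other} only for the at most $n$ branches $L$ with $w_{K_i}(L,s_i)\ne0$. Together with~\eqref{eq:own}, this yields
\begin{align*}
\frac{\theta_K(s)}{\eps}&\ge1+\sum_{i=1}^k\Big(1+\sum_{L\in\F(K_i)}w_{K_i}(L,s_i)\Big)-k\gamma-2kn\gamma\\
&\ge1+\frac{\beta_q(s)}{\eps}-3n^2\gamma=\frac12+\frac{\beta_q(s)}{\eps},
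\end{align*}
as required.\qed
\end{proof}

The two lemmas together give the lower bound on the distance of the images.

\begin{proof}[of Theorem~\ref{th:draw}]
Let $\kappa=1$ and $y=p$ if $t_p\ge t_q$, and let $\kappa=-1$ and $y=q$ otherwise. Define
$$G(\psi)=\sin\psi+\kappa\cos\psi,\qquad\psi_z(s)=\theta(z(s))-\alpha(t).$$
We have $|G|\le\sqrt2$ everywhere. On $[-\frac12,\frac12]$, both $G'$ and $\kappa G$ are at least $\cos\frac12-\sin\frac12>\frac13$.

Put $\zeta=e^{-i\alpha(t)}(f(p)-f(q))$. By the definition of $f$,
$$\mathrm{Im}\,\zeta+\kappa\,\mathrm{Re}\,\zeta=\int_0^u\big(G(\psi_p(s))-G(\psi_q(s))\big)\,ds+\int_u^t\kappa\,G(\psi_y(s))\,ds .$$
Let $s$ be good. By Lemma~\ref{le:narrow}, the angles in the integrands lie in $[-\frac12,\frac12]$. The first integrand is then at least $\eps/6$ by Lemma~\ref{le:gap}, and the second is at least $1/3\ge\eps/6$. For bad $s$, either integrand is at least $-3$. Using~\eqref{eq:bad} and the choice of $\delta$, we get
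$$\sqrt2\,|\zeta|\ge\frac\eps6\,(t-|B|)-3|B|\ge\frac{\eps t}6-20n\delta t=\frac{\eps t}{12}.$$
Since $d(p,q)\le2t$ and $24\sqrt2<34$, it follows that
$$|f(p)-f(q)|=|\zeta|\ge\frac{\eps}{34}\,d(p,q)=\frac{d(p,q)}{272\,n^2}.$$
The upper bound was noted in Subsection~\ref{sse:construction}.\qed
\end{proof}

\section{Quasisymmetric Drawings of Quasiconformal Trees}\label{se:main}

In Theorem~\ref{th:thin} the bound on the number of branches does not depend on $\lambda$. We can therefore choose $\lambda$ as small as Theorem~\ref{th:draw} requires, and this answers questions (i) and (ii).

\begin{theorem}\label{th:main}
For every quasiconformal tree $T$ and every $\sigma>1$, there is a quasisymmetric embedding $f\colon T\to\C$ such that $f(T)$ is quasiconvex, has Hausdorff dimension at most $\sigma$, and has a John domain as its complement in the Riemann sphere.

If $T$ is geodesic and $M$-doubling, then $f(T)$ is $272M^{12}$-quasiconvex, and the distortion function $\eta$ of $f$ depends only on $M$ and $\sigma$.
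\end{theorem}

\begin{proof}
By Facts~\ref{fa:geodesic} and~\ref{fa:qs}, we may assume that $(T,d)$ is geodesic and $M$-doubling. Put $N=M^3$ and $n=N^2$. Choose $\lambda\le\lambda_0(n)$ small enough for Lemma~\ref{le:dim}.

By Theorem~\ref{th:thin}, the tree $(T,d_\lambda)$ is $(n,\lambda)$-thin. Theorem~\ref{th:draw} gives a map $f\colon T\to\C$ with
$$d_\lambda(p,q)/c\le|f(p)-f(q)|\le d_\lambda(p,q),\qquad\text{where } c=272n^2=272M^{12}.$$
By Theorem~\ref{th:thin} again, $f$ is a weakly $4c\lambda^{-2N}$-quasisymmetric embedding of $(T,d)$. It is quasisymmetric by Fact~\ref{fa:qs}, with $\eta$ depending only on $M$ and $\sigma$.

The curve $f([p,q])$ has length at most $d_\lambda(p,q)\le c\,|f(p)-f(q)|$, so $f(T)$ is $c$-quasiconvex. In particular it has bounded turning, and its complement is a John domain by Fact~\ref{fa:john}. Finally, bi-Lipschitz maps preserve Hausdorff dimension, so Lemma~\ref{le:dim} applies to $f(T)$.\qed
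\end{proof}

\begin{corollary}
For a metric space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is a quasiconformal tree;
\item $X$ is quasisymmetrically equivalent to a quasiconvex tree in the plane;
\item $X$ is quasisymmetrically equivalent to a Gehring tree.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th:main} shows that (a) implies (b), and Fact~\ref{fa:john} shows that (b) implies (c). A Gehring tree has bounded turning by Fact~\ref{fa:john}, and it is doubling because it lies in the plane. So (c) implies (a) by Fact~\ref{fa:qs}.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We showed that the two conditions which characterize quasisymmetric images of a segment also suffice for drawing a tree quasisymmetrically in the plane. No assumption on the branch points is needed, and the drawing has the regularity that Bonk and Meyer asked for. Three questions remain.

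First, which quasiconformal trees admit a \emph{bi-Lipschitz} embedding in the plane? Theorem~\ref{th:draw} gives a sufficient condition for geodesic trees. For closed curves with bounded turning, Assouad dimension less than $2$ suffices~\cite{HM}. We do not know whether it suffices for trees.

Second, our quasiconvexity constant is polynomial in the doubling constant $M$, but our bound on the weak quasisymmetry constant is exponential in a power of $M$. What is the true order of growth of the latter?

Finally, the paths in our drawings are curves. For a finite tree, it would be useful to obtain the same guarantees with straight-line edges, in the spirit of the drawings in~\cite{ply}.

\end{document}
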